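\documentclass[11pt, a4paper]{amsart}
\usepackage{mathrsfs}
\usepackage{amssymb}
\usepackage{enumitem}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{question}[prop]{Question}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\se}{\subseteq}
\newcommand{\inv}{^{-1}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\mes}{\mathscr{L}^\infty}
\newcommand{\one}{\boldsymbol{1}}
\DeclareMathOperator*{\Lim}{Lim}
\DeclareMathOperator{\supp}{supp}
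\DeclareMathOperator{\esssup}{ess\,sup}

\begin{document}
\title{Local amenability and equivariant linear liftings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a group action admits an equivariant strong linear lifting. For a $\sigma$-compact locally compact group acting on a locally compact space that has some strong linear lifting, it is necessary and sufficient that each stabiliser fix a mean concentrated at the corresponding point. For an arbitrary group of $C^1$-diffeomorphisms, it is necessary and sufficient that the linear isotropy groups have amenable closure.

We also show that amenable actions of $\sigma$-compact groups always admit equivariant linear liftings, and that this fails for an uncountable discrete abelian group. These results settle two questions and a problem of Monod.
\end{abstract}
\maketitle

\section{Introduction}
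\subsection{Context}
Let $X$ be a locally compact space with a non-zero Radon measure $\mu$. We write $\mes(X)$ for the space of bounded measurable functions and $L^\infty(X)$ for its quotient by the null functions. Scalars are real; the complex case follows by linearity. The words ``null'' and ``almost everywhere'' have their local meaning, which is the usual one when $\mu$ is $\sigma$-finite.

To lift function classes to functions is to decide how a class should be evaluated at each point. We shall phrase this in terms of \textbf{means}, that is, positive linear forms $m$ on $L^\infty(X)$ with $m(\one_X)=1$. A mean is \textbf{concentrated at $x$} if $m(\one_U)=1$ for every open neighbourhood $U$ of $x$. Equivalently, $m(f)=f(x)$ for all bounded continuous $f$.

\begin{defn*}
A \textbf{linear lifting} is a family $(\lambda_x)_{x\in X}$ of means such that each $f\in\mes(X)$ satisfies $\lambda_x(f)=f(x)$ for almost every $x$. It is \textbf{strong} if every $\lambda_x$ is concentrated at $x$. It is \textbf{equivariant} under a group $G$ acting on $X$ if $\lambda_{gx}=g\lambda_x$ for all $g$ and all $x$.
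\end{defn*}

The formula $(\lambda f)(x)=\lambda_x(f)$ gives back the customary positive linear section $L^\infty(X)\to\mes(X)$. \emph{All actions in this paper are assumed to preserve null sets}, so that equivariance makes sense.

Liftings exist by the work of von Neumann~\cite{vN}, Maharam~\cite{Mah} and A.~and C.~Ionescu Tulcea~\cite{IT69}. Strong ones exist when $X$ is second countable and $\mu$ has full support~\cite{IT69}, but full support alone is not enough~\cite{Los}. Equivariance was obtained for a locally compact group acting on itself~\cite{IT67}, for countable amenable groups~\cite{IT65}, and by Johnson for compact transformation groups and minimal distal flows with suitable invariant measures~\cite{Joh79, Joh80}. In general one cannot also ask for multiplicativity~\cite{vW}.

The closest earlier result is Monod's theorem~\cite[Thm.~A]{Mon}. It provides an equivariant strong linear lifting when a locally compact group acts amenably on a manifold, with derivatives that are jointly continuous in the group element and the point. Monod asked whether some notion of local amenability is necessary and sufficient, and posed the problem of excluding $\SL_3(\RR)$ on the projective plane~\cite[\S5(a)]{Mon}. He also asked whether differentiability can be dropped for amenable actions~\cite[\S5(b)]{Mon}. We address all three points.

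\subsection{Local amenability}
If $\lambda$ is equivariant, then $\lambda_x$ is fixed by the stabiliser $G_x$. Equivariant strong linear liftings therefore require the following.

\begin{defn*}
An action is \textbf{locally amenable at $x$} if $G_x$ fixes a mean on $L^\infty(X)$ concentrated at $x$. It is \textbf{locally amenable} if this holds at every point.
\end{defn*}

This condition involves only the germs at $x$ of the elements of $G_x$. It asks for no relation between the means at different points, and these means need not recover the values of any discontinuous function. Nevertheless it is the only obstruction.

\begin{thmintro}\label{thm:main}
Let $G$ be a $\sigma$-compact locally compact group acting continuously on a locally compact space $X$.

Then there is a $G$-equivariant strong linear lifting on $X$ if and only if the action is locally amenable and $X$ admits some strong linear lifting.
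\end{thmintro}

Neither $G$ nor $X$ is assumed metrisable.

\begin{rem}\label{rem:weak}
If $G$ and $X$ are second countable, there is also a criterion for liftings that are not required to be strong. An equivariant linear lifting exists if and only if the action is locally amenable at almost every point and every stabiliser fixes some mean on $L^\infty(X)$. See Section~\ref{sec:rems}.
\end{rem}

\subsection{Amenable stabilisers}
The stabilisers of an amenable action are amenable~\cite{ADR}. The converse is far from true, as the free probability-preserving actions of non-amenable groups show. The next result therefore answers the question of~\cite[\S5(b)]{Mon} positively for $\sigma$-compact groups, under a weaker hypothesis. It also shows that the answer is negative in general.

\begin{thmintro}\label{thm:amen}
Let $G$ be a $\sigma$-compact locally compact group acting continuously and with amenable stabilisers on a locally compact space $X$. Then there is a $G$-equivariant linear lifting on $X$. It can be chosen strong whenever $X$ admits a strong linear lifting.

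On the other hand, there is a discrete abelian group of homeomorphisms of the Cantor set, with a quasi-invariant probability measure of full support, that admits no equivariant linear lifting.
\end{thmintro}

The latter action is locally amenable, so $\sigma$-compactness cannot be removed from Theorem~\ref{thm:main} either.

\subsection{The case of manifolds}
On a manifold with its Lebesgue measure class, no assumption on the group is needed, and local amenability can be read off the first derivatives. The \textbf{linear isotropy group} at $x$ is the group of all derivatives $D_xg$ with $g\in G_x$.

\begin{thmintro}\label{thm:smooth}
Let $G$ be any group acting by $C^1$-diffeomorphisms on a manifold $X$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item There is a $G$-equivariant strong linear lifting on $X$.\label{pt:lift}
\item The action is locally amenable.\label{pt:loc}
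\item For every $x\in X$, the closure of the linear isotropy group in $\GL(T_xX)$ is amenable.\label{pt:lin}
\end{enumerate}
\end{thmintro}

This contains Monod's theorem, since the image of an amenable group under a continuous homomorphism has amenable closure. It also applies to the group of all $C^1$-diffeomorphisms of the circle, and to any conformal action.

On a manifold, any linear lifting has $\lambda_x$ concentrated at $x$ for almost every $x$, as one sees by testing it on a countable base of each chart. If the lifting is equivariant under a transitive action, it is therefore strong. This gives the following, which includes the solution of Monod's problem.

\begin{cor}
Let $H$ be a closed subgroup of a Lie group $G$. There is a $G$-equivariant linear lifting on $G/H$ if and only if the image of $H$ in $\GL(\mathfrak g/\mathfrak h)$ has amenable closure.

In particular, for $m\geq3$ there is no $\SL_m(\RR)$-equivariant linear lifting on the space $\PP\RR^m$ of lines in $\RR^m$, because the linear isotropy groups contain $\SL_{m-1}(\RR)$.
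\end{cor}

\begin{rem}\label{rem:cocycles}
Under the conditions of Theorem~\ref{thm:smooth}, equivariant strong linear liftings can be chosen on all powers $X^p$ so as to commute with permutations and with homogeneous coboundaries. Thus invariant $L^\infty$-cocycles have invariant representatives of the same norm that satisfy the cocycle identity everywhere. This extends~\cite[Rem.~1]{Mon}; see Section~\ref{sec:rems}.
\end{rem}

\section{Proof of Theorem~\ref{thm:main}}
Only sufficiency needs a proof. We first show that local amenability passes from $X$ to its orbits, which may well be null sets. This yields an equivariant differentiation theorem along orbits. We then use the given lifting to restrict function classes to orbits. A transfinite induction finally removes the metrisability assumption on $G$ made in these steps.

Every compact subset of $X$ lies in an invariant open $\sigma$-compact subset. Statements that hold almost everywhere will be checked on such subsets and for Borel representatives, without further comment. Products of locally compact spaces carry the Radon product measure, and groups carry a left Haar measure. Fubini's theorem gives:
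\begin{itemize}
\item[(F)] If $K<G$ is closed and $Z\se X$ is null, then $\{k\in K: kx\in Z\}$ is null in $K$ for almost every $x$.
\end{itemize}
The $G$-action on $L^1(X)$ is continuous, being a quotient of the action on $L^1(G\times X)$ by translation of the first variable.

A \textbf{density} is an absolutely continuous probability measure, and the norm of a measure is its total variation. We write $\sP(H)$ for the set of continuous compactly supported densities on a group $H$. If $H$ acts on $X$ and $\psi\in L^1(H)$, we set
$$f_\psi(z)=\int_H f(hz)\psi(h)\,dh,$$
so that $f\mapsto f_\psi$ is adjoint to the convolution $\xi\mapsto\psi*\xi$ on $L^1(X)$. Finally, $\Lim_n$ is the limit along a fixed non-principal ultrafilter $\sU$ on $\NN$.

\subsection{A Reiter condition}
The first lemma is a localised form of the classical arguments of Day, Hulanicki and Reiter; compare~\cite{Gre}.

\begin{lem}\label{lem:reiter}
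Let $H$ be a locally compact group, $\sigma$-compact or discrete, acting continuously on $X$ and fixing $x$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $H$ fixes a mean concentrated at $x$.
\item For every neighbourhood $U$ of $x$, every compact $C\se H$ and every $\epsilon>0$, there is a density $\xi$ carried by $U$ with $\|h\xi-\xi\|\leq\epsilon$ for all $h\in C$.
\end{enumerate}
Both hold if $H$ is amenable and $x\in\supp\mu$.
\end{lem}

\begin{proof}
A weak-* cluster point of densities as in~(b) satisfies~(a). Conversely, let $m$ be as in~(a). For each $f$, the bounded linear form $\psi\mapsto m(f_\psi)$ on $L^1(H)$ is invariant under right translation of measures, hence is a multiple of the integral. Thus $m'(f)=m(f_\psi)$ does not depend on $\psi\in\sP(H)$. The mean $m'$ is concentrated at $x$, because $(\one_U)_\psi=1$ near $x$. Moreover $m'(f_\psi)=m'(f)$, because $(f_\psi)_{\psi'}=f_{\psi*\psi'}$.

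Fix $\psi_0\in\sP(H)$ and an open $U'\ni x$ with $(\supp\psi_0)U'\se U$. The densities carried by $U'$ form a convex set whose weak-* closure contains $m'$. By Day's convexity argument, this set contains a net $\xi_j$ with $\|\psi*\xi_j-\xi_j\|\to0$ for all $\psi\in\sP(H)$. The convergence is uniform on the norm-compact set $C\psi_0\cup\{\psi_0\}$. Hence $\xi=\psi_0*\xi_j$ satisfies~(b) for large $j$.

If $H$ is amenable, choose $\psi_0$ with $\|h\psi_0-\psi_0\|\leq\epsilon$ for $h\in C$ and convolve it with any density carried by $U'$.
\end{proof}

\subsection{From the space to its orbits}
In this subsection and the next, $K$ is a second countable closed normal subgroup of $G$. We give each orbit $Kx$ the topology and the measure class of $K/K_x$. Every $g\in G$ induces a homeomorphism $Kx\to Kgx$ preserving these classes.

\begin{prop}\label{prop:orbit}
If the action on $X$ is locally amenable at $x$, then $G_x$ fixes a mean on $L^\infty(Kx)$ concentrated at $x$.
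\end{prop}

The idea is to move a point of the orbit into $X$ by means of an almost invariant density, and to come back to the orbit by Bayes' formula.

\begin{proof}
Write $H=G_x$ and $T=Kx$. Let $\beta$ be a probability measure on $K$ equivalent to Haar measure and let $\alpha$ be its image in $T$. Choose a Borel section $t\mapsto k_t\in K$, with $k_tx=t$, that sends compact sets to relatively compact sets.

Let $L_n$ be an increasing sequence of compact subsets of $K\setminus K_x$ whose interiors cover $K\setminus K_x$. Choose neighbourhoods $U_n$ of $x$ in $X$ with $L_nU_n\cap U_n=\varnothing$. Since $H$ is $\sigma$-compact, Lemma~\ref{lem:reiter} provides densities $\xi_n$ carried by $U_n$ such that $\|h\xi_n-\xi_n\|\to0$ for all $h\in H$. Put $\xi_n^t=k_t\xi_n$. As $k_{gt}\inv gk_t\in H$, we have
\begin{equation}\label{eq:xi}
\|g\xi_n^t-\xi_n^{gt}\|\longrightarrow0\qquad(g\in KH,\ t\in T).
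\end{equation}
Let $J_n$ be the density $d\alpha(t)\,d\xi_n^t(z)$ on $T\times X$.

Given any density $J$ on $T\times X$, consider a random triple $(t,t',z)$ such that $(t,z)$ and $(t',z)$ have law $J$ and $t,t'$ are conditionally independent given $z$. Let $\kappa(J)$ be the law of $(t,t')$. In terms of Radon--Nikod\'ym derivatives,
$$\kappa(J)(t,t')=\int_X\frac{J(t,z)J(t',z)}{\int_TJ(r,z)\,d\alpha(r)}\,d\mu(z),$$
with $0/0=0$. The map $\kappa$ commutes with the diagonal actions of $KH$. For positive measures $a,b$, the distance between $a\otimes a/\|a\|$ and $b\otimes b/\|b\|$ is at most $3\|a-b\|$. Integrating over $z$ gives
\begin{equation}\label{eq:lip}
\|\kappa(J)-\kappa(J')\|\leq3\|J-J'\|.
\end{equation}

Both marginals of $\kappa_n=\kappa(J_n)$ equal $\alpha$. If $Q\se T\times T$ is compact and disjoint from the diagonal, then for large $n$ we have $k_t\inv k_{t'}\in L_n$ for all $(t,t')\in Q$. In that case $\xi_n^t$ and $\xi_n^{t'}$ are carried by disjoint sets. Hence
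\begin{equation}\label{eq:diag}
\kappa_n(Q)=0\quad\text{for all large }n.
\end{equation}
It follows that $\int|u(t)-u(t')|\,d\kappa_n\to0$, first for $u\in C_c(T)$ and then, since the marginals are fixed, for all $u\in L^1(\alpha)$.

Fix $g\in KH$ and let $u=d(g\alpha)/d\alpha$. By~\eqref{eq:xi} and dominated convergence, $\|gJ_n-u(t)J_n\|\to0$. Let $\EE$ be the expectation for the triple attached to $J_n$, and put $\bar u(z)=\EE(u(t)\mid z)$. Replacing $J_n$ by $u(t)J_n$ multiplies the law of the triple by $u(t)u(t')/\bar u(z)$. Conditional independence now gives
\begin{align*}
\|\kappa(u(t)J_n)-u(t)\kappa_n\|&\leq\EE\Big(u(t)\Big|\frac{u(t')}{\bar u(z)}-1\Big|\Big)\\
&=\EE|u(t')-\bar u(z)|\ \leq\ \EE|u(t')-u(t)|\longrightarrow0.
\end{align*}
With~\eqref{eq:lip}, we obtain $\|g\kappa_n-u(t)\kappa_n\|\to0$. Write $\kappa_n$ as $d\alpha(t)\,d\kappa_n^t(t')$, where each $\kappa_n^t$ is a density on $T$. What we have proved then reads
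\begin{equation}\label{eq:kappa}
\int_T\|g\kappa_n^t-\kappa_n^{gt}\|\,d\alpha(t)\longrightarrow0\qquad(g\in KH).
\end{equation}

Define densities on $T$ by $\theta_n(k)=k\inv\kappa_n^{kx}$ and $\nu_n=\int_K\theta_n(k)\,d\beta(k)$. By~\eqref{eq:kappa} for $g\in K$, the function $\|\theta_n(k)-\theta_n(gk)\|$ of $(g,k)$ tends to zero in $\beta\otimes\beta$-measure. The map $(g,k)\mapsto(gk,k)$ preserves the class of $\beta\otimes\beta$, and hence convergence in measure. Therefore $\|\theta_n(k)-\nu_n\|\to0$ in $\beta$-measure. For $h\in H$, we also see from~\eqref{eq:kappa} that
$$\|h\theta_n(k)-\theta_n(hkh\inv)\|=\|h\kappa_n^{kx}-\kappa_n^{hkx}\|$$
tends to zero in $\beta$-measure. Since conjugation by $h$ preserves the class of $\beta$, we conclude that $\|h\nu_n-\nu_n\|\to0$.

Finally, $\nu_n$ is the law of $k\inv t'$, where $k$ has law $\beta$ and $(kx,t')$ has law $\kappa_n$. Let $V$ be an open neighbourhood of $x$ in $T$. If $k$ and $t'$ are confined to compact sets and $k\inv t'\notin V$, then $(kx,t')$ lies in a compact set disjoint from the diagonal. The laws of $k$ and of $t'$ do not depend on $n$, so~\eqref{eq:diag} implies $\nu_n(V)\to1$. Thus $\Lim_n\nu_n$ is the required mean.
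\end{proof}

\subsection{Differentiation along orbits}
We have no control on the shape of the densities just obtained. This does no harm, because any approximate identity that shrinks fast enough converges almost everywhere. On the circle, this phenomenon is due to Kostyukovsky and Olevskii~\cite{KO}.

\begin{lem}\label{lem:lacunary}
To every finite, possibly empty, sequence $\phi_1,\ldots,\phi_{n-1}$ in $\sP(K)$ one can assign an open identity neighbourhood $W(\phi_1,\ldots,\phi_{n-1})\se K$ with the following property. If an infinite sequence satisfies $\supp\phi_n\se W(\phi_1,\ldots,\phi_{n-1})$ for all $n$, then the supports shrink to the identity and every bounded Borel function $u$ on $K$ satisfies
$$\lim_{n\to\infty}\int_Ku(kl)\phi_n(l)\,dl=u(k)\quad\text{for almost every }k.$$
\end{lem}

\begin{proof}
Denote the integral by $P_nu(k)$ and put $R_lu(k)=u(kl)$. Let $C_j$ be compact sets increasing to $K$. Take finite Borel partitions of the $C_j$, each refining the previous one on $C_{j-1}$, with mesh tending to zero. Averaging on the pieces defines an increasing sequence of orthogonal projections $E_j$ of finite rank on $L^2(K)$. By the martingale theorem, $E_ju\to u$ in norm and almost everywhere.

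Start with $j_1=1$ and suppose that $\phi_1,\ldots,\phi_{n-1}$ have determined $j_n$. Since $E_{j_n}$ has finite rank, we can choose $W=W(\phi_1,\ldots,\phi_{n-1})$ so that
$$\|R_l\|\leq2\quad\text{and}\quad\|(R_l-1)E_{j_n}\|\leq2^{-n}\qquad(l\in W).$$
We also take $W$ inside the $n$th member of a fixed decreasing base of compact identity neighbourhoods. Given $\phi_n$, the operator $\one_{C_n}P_n$ is Hilbert--Schmidt. Let $j_{n+1}>j_n$ be minimal with $\|\one_{C_n}P_n(1-E_{j_{n+1}})\|\leq2^{-n}$. For $u\in L^2(K)$, write
$$P_nu-E_{j_n}u=(P_n-1)E_{j_n}u+P_n(E_{j_{n+1}}-E_{j_n})u+P_n(1-E_{j_{n+1}})u.$$
This gives
$$\|\one_{C_n}(P_nu-E_{j_n}u)\|_2\leq2^{1-n}\|u\|_2+2\|(E_{j_{n+1}}-E_{j_n})u\|_2.$$
The right-hand side is square-summable. Hence $P_nu-E_{j_n}u\to0$, and so $P_nu\to u$, almost everywhere. The case of bounded $u$ follows by restricting $u$ to large compact sets.
\end{proof}

Let $X'\se X$ be the $G$-invariant set of points at which the action is locally amenable. We shall not need to know that it is measurable.

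\begin{prop}\label{prop:diff}
There is a $G$-equivariant family $(m_x)_{x\in X'}$, where $m_x$ is a mean on $L^\infty(Kx)$ concentrated at $x$, such that each $f\in\mes(X)$ satisfies $m_x(f|_{Kx})=f(x)$ for all $x\in X'$ outside a null set.
\end{prop}

By~(F), the restriction $f|_{Kx}$ is measurable for almost every $x$, so the statement makes sense.

\begin{proof}
For $\phi\in L^1(K)$ and $y\in X$, let $\phi y$ be the image of $\phi$ under $k\mapsto ky$. Let $C_n$ be compact sets increasing to $G$. Enumerate a countable set $\sD\se\sP(K)$ such that, for each open $W\se K$, every density carried by $W$ is a norm limit of elements of $\sD$ supported in $W$.

For $y\in X$, define $\phi_n^y$ recursively as the first $\phi\in\sD$ that is supported in $W=W(\phi_1^y,\ldots,\phi_{n-1}^y)$ and satisfies
\begin{equation}\label{eq:select}
\|h(\phi y)-\phi y\|\leq1/n\quad\text{for all }h\in C_n\cap G_y.
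\end{equation}
If there is none, take the first $\phi\in\sD$ supported in $W$. This second case does not occur for $y\in X'$. Indeed, Proposition~\ref{prop:orbit} and Lemma~\ref{lem:reiter} give a density $\nu$ on $Ky$, carried by $Wy$, that satisfies~\eqref{eq:select} with $1/2n$ in place of $1/n$. If $w$ is a density on $K$ that is positive exactly on $W$, then $\nu\ll wy$. Thus $\nu$ is the image of the density $w(k)\frac{d\nu}{d(wy)}(ky)$, which we approximate in $\sD$.

We claim that each map $y\mapsto\phi_n^y$ is Borel. It suffices to show that, for fixed $\phi$, condition~\eqref{eq:select} fails on a Borel set. For $h\in G_y$ we have $h(\phi y)=\phi^hy$, where $\phi^h$ is the image of $\phi$ under conjugation by $h$. The set in question is therefore the union, over rational $r>0$ and over $\psi$ in a countable dense subset of $L^1(K)$, of the sets
$$\big\{y:\|(\psi-\phi)y\|>\tfrac1n+r\big\}\cap\big\{y:\exists\,h\in C_n\cap G_y,\ \|\phi^h-\psi\|\leq r\big\}.$$
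The first set is open, as one sees by computing the norm against $C_c(X)$. The second is closed, since $C_n$ is compact. This proves the claim.

We now follow the device of~\cite{Mon}, which is to average over the group before passing to the limit. For $s\in G$ and $x\in X'$, consider the densities
$$\theta_n(s,x)=s(\phi_n^yy),\qquad\text{where }y=s\inv x,$$
on $Kx$. They satisfy $g\theta_n(s,x)=\theta_n(gs,gx)$. For each fixed $s$, their supports shrink to $x$ and $\|h\theta_n(s,x)-\theta_n(s,x)\|\to0$ for all $h\in G_x$. Given a density $\gamma$ on $G$, put
$$m_x^\gamma(u)=\Lim_n\int_G\langle\theta_n(s,x),u\rangle\,d\gamma(s)\qquad(u\in L^\infty(Kx)).$$
By dominated convergence, this mean is $G_x$-invariant and concentrated at $x$. Moreover, $gm_x^\gamma=m_{gx}^{g\gamma}$. Choose one such mean at one point of each $G$-orbit in $X'$ and translate it along the orbit. We obtain an equivariant family $(m_x)$ in which every $m_x$ is of the form $m_x^\gamma$, with $\gamma$ depending on $x$.

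Let $f$ be a bounded Borel function and consider the Borel set
$$Z=\Big\{(s,y)\in G\times X:\int_Kf(sly)\phi_n^y(l)\,dl\text{ does not tend to }f(sy)\Big\}.$$
For any $(s,y)$, Lemma~\ref{lem:lacunary} applied to $u(k)=f(sky)$ shows that $(sk,y)\notin Z$ for almost every $k\in K$. By Fubini's theorem on $G\times K$, the section of $Z$ over each $y$ is null in $G$. Thus $Z$ is null, and so is its image under $(s,y)\mapsto(s,sy)$. For almost every $x$ we therefore have $\langle\theta_n(s,x),f\rangle\to f(x)$ for almost every $s$. At such a point, $m_x^\gamma(f|_{Kx})=f(x)$ holds \emph{for all $\gamma$ at once}. The arbitrary choice of orbit representatives is thus harmless.
\end{proof}

\subsection{Second countable groups}
\begin{prop}\label{prop:sc}
Suppose that $G$ is second countable and that $X'$ is co-null. Let $\rho$ be a linear lifting on $X$. Then there are an invariant co-null set $X''$ and an equivariant family $(\lambda_x)_{x\in X''}$ of means on $L^\infty(X)$ such that $\lambda_x(f)=f(x)$ almost everywhere, for each $f\in\mes(X)$. If $\rho$ is strong, then each $\lambda_x$ is concentrated at $x$.
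\end{prop}

\begin{proof}
We use $\rho$ as in Dieudonn\'e's proof of the Dunford--Pettis theorem; see~\cite{IT69}. For $y\in X$, define $S_y\colon L^\infty(X)\to L^\infty(G)$ by
$$\int_G(S_yf)(g)\phi(g)\,dg=\rho_y(f_\phi)\qquad(\phi\in L^1(G)).$$
This map is linear, positive, unital and equivariant for left translations. Since $L^1(G)$ is separable, for each $f$ and almost every $y$ the class $S_yf$ is that of $g\mapsto f(gy)$. If $\rho$ is strong and $f$ is continuous, then each $f_\phi$ is continuous and this holds for every $y$.

Fix a countable family of compact subsets $W$ of $G$ containing a neighbourhood base of each point. The sets $X_W=\{z:G_z\cap W\neq\varnothing\}$ are closed. Let $Y$ be the co-null set of those $y$ such that $\rho_y(\one_{X_W})=1$ whenever $y\in X_W$.

We claim that for $y\in Y$, every $S_yf$ is right $G_y$-invariant. Let $h\in G_y$ and let $W$ be a neighbourhood of $h$ in our family. Write $\phi h$ for the right translate of the measure $\phi$. If $h'$ fixes $z$, then $f_{\phi h'}(z)=f_\phi(z)$. Hence
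$$|f_{\phi h}-f_\phi|\leq\|f\|_\infty\sup_{h'\in W}\|\phi h-\phi h'\|\quad\text{almost everywhere on }X_W.$$
As $\rho_y(\one_{X_W})=1$, the same bound holds for $|\rho_y(f_{\phi h})-\rho_y(f_\phi)|$. Letting $W$ shrink to $h$ proves the claim. For $y\in Y$ we can thus regard $S_y$ as an equivariant map $L^\infty(X)\to L^\infty(Gy)$.

Let $X''$ be the union of the orbits $O\se X'$ in which $Y\cap O$ is co-null. By~(F), $X''$ is co-null. For each such $O$, choose an ultrafilter on $Y\cap O$ containing all co-null subsets, and let $S_Of\in L^\infty(O)$ be the weak-* limit of $S_yf$ along it. The map $S_O$ is linear, positive, unital and equivariant. For each $f$, another application of~(F) gives $S_{Gx}f=f|_{Gx}$ for almost every $x$. If $\rho$ is strong and $f$ is continuous, this holds for all $x\in X''$. It remains to take $m_x$ from Proposition~\ref{prop:diff} with $K=G$ and to set $\lambda_x=m_x\circ S_{Gx}$.
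\end{proof}

This proves Theorem~\ref{thm:main} for second countable $G$. Indeed, on each orbit outside $X''$ we can use the translates of a mean given by local amenability.

\subsection{The general case}
As in~\cite{IT67, Joh79}, we argue by induction along compact normal subgroups. By the Kakutani--Kodaira theorem~\cite{KK}, every identity neighbourhood of $G$ contains a compact normal subgroup with second countable quotient. Well-order these subgroups as $(M_\beta)_{\beta<\zeta}$ and put $N_\alpha=M_0\cap\bigcap_{\beta<\alpha}M_\beta$. Then $G/N_0$ and all $N_\alpha/N_{\alpha+1}$ are second countable, and $N_\zeta$ is trivial.

Averaging $\mu$ does not change its class, so we assume that it is $N_0$-invariant. Let $X_\alpha=X/N_\alpha$, with the image measure, and view $L^\infty(X_\alpha)$ inside $L^\infty(X)$. Averaging over $N_\alpha$ defines a $G$-equivariant conditional expectation $E_\alpha$ onto $L^\infty(X_\alpha)$. The action on $X_\alpha$ is locally amenable, since the stabiliser of $N_\alpha x$ is $N_\alpha G_x$ and means can be pushed forward. We construct equivariant strong linear liftings $\lambda^\alpha$ on $X_\alpha$, each extending the earlier ones. Then $\lambda^\zeta$ proves the theorem.

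\smallskip\noindent\emph{The initial step.}
Let $\rho$ be a strong linear lifting on $X$. Pick a point $x$ in each $N_0$-orbit and take the limit of $\rho_{kx}$ along an ultrafilter on $N_0$ containing all co-null sets. By~(F), this defines a strong linear lifting on $X_0$. The second countable case now provides $\lambda^0$.

\smallskip\noindent\emph{Successor steps.}
Let $K=N_\alpha/N_{\alpha+1}$. The fibre $O_y\se X_{\alpha+1}$ over $y\in X_\alpha$ is a $K$-orbit, and we give it its invariant probability measure. Since $\lambda^\alpha$ is strong, for $f\in L^\infty(X_{\alpha+1})$ and $\psi\in C_c(X_{\alpha+1})$ we have
$$|\lambda^\alpha_y(E_\alpha(f\psi))|\leq\|f\|_\infty\,\lambda_y^\alpha(E_\alpha|\psi|)=\|f\|_\infty\int_{O_y}|\psi|.$$
Hence there is a unique $S_yf\in L^\infty(O_y)$ such that $\int_{O_y}\psi\,S_yf=\lambda^\alpha_y(E_\alpha(f\psi))$ for all $\psi$. The maps $S_y$ are linear and positive, and they form a $G$-equivariant family. Because $\lambda_y^\alpha$ is concentrated at $y$, they have three further properties:
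\begin{itemize}
\item $S_yf=f|_{O_y}$ if $f$ is continuous;
\item $S_yf$ is the constant $\lambda^\alpha_y(f)$ if $f\in L^\infty(X_\alpha)$;
\item $\int_{O_y}S_yf=\lambda_y^\alpha(E_\alpha f)$ for all $f$.
\end{itemize}
Given $f$ and a compact subset of $X_\alpha$, choose $\psi_n\in C_c(X_{\alpha+1})$ such that $E_\alpha|f-\psi_n|\to0$ almost everywhere on that subset. For almost every $y$ and all $n$,
$$\int_{O_y}|S_yf-f|\leq\int_{O_y}S_y|f-\psi_n|+\int_{O_y}|\psi_n-f|=2\,(E_\alpha|f-\psi_n|)(y).$$
Thus $S_yf=f|_{O_y}$ for almost every $y$. Apply Proposition~\ref{prop:diff} to the action of $G/N_{\alpha+1}$ on $X_{\alpha+1}$ and to the normal subgroup $K$. Then $\lambda_x^{\alpha+1}=m_x\circ S_y$, for $x\in O_y$, is an equivariant strong linear lifting extending $\lambda^\alpha$.

\smallskip\noindent\emph{Limit steps.}
Choose an ultrafilter on the limit ordinal $\alpha$ that contains all final segments. If $\alpha$ has countable cofinality, we require it to contain also an increasing cofinal sequence. Let $\lambda^\alpha_x(f)$ be the limit of $\lambda_x^\beta(E_\beta f)$ along this ultrafilter, where $x$ also denotes its image in $X_\beta$. This family of means is equivariant and extends the earlier ones. For $f\in C_c(X_\alpha)$ we have $E_\beta f\to f$ uniformly, so $\lambda_x^\alpha$ is concentrated at $x$. It follows also that $E_\beta f\to f$ in norm for all $f\in L^2(X_\alpha)$.

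If $\alpha$ has countable cofinality, the martingale theorem shows that $\lambda^\alpha$ is a linear lifting. Otherwise, let $f\in L^\infty(X_\alpha)$ and let $U$ be a relatively compact $N_0$-invariant open set. The distance in $L^2$ from $f\one_U$ to $E_\beta(f\one_U)$ decreases to zero, and hence vanishes for some $\beta<\alpha$. Since the earlier liftings are strong and extend each other, $\lambda_x^\alpha(f)=\lambda_x^\beta(f\one_U)$ for all $x\in U$. This equals $f(x)$ almost everywhere on $U$, which completes the proof of Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:amen}}
If $X$ admits a strong linear lifting, then $\mu$ has full support. The action is then locally amenable by Lemma~\ref{lem:reiter}, and Theorem~\ref{thm:main} applies. It remains to treat general $X$ and to give the counter-example.

\subsection{Existence}
We run the usual transfinite proof of the lifting theorem~\cite{Mah, IT69} with upper limits in place of ultralimits. This preserves joint measurability, much as for the admissible lower densities of Macheras, Musia\l\ and Strauss~\cite{MMS}.

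\begin{lem}\label{lem:fubini}
Let $(Z,\Sigma)$ be a measurable space with a non-zero finite measure. There are sublinear functionals $p_z\leq\esssup$ on $L^\infty(Z)$, indexed by $z\in Z$, with the following properties. Let $\Omega$ be any probability space and $F$ a bounded function on $\Omega\times Z$, measurable for the product $\sigma$-algebra. Write $F_\omega=F(\omega,\cdot)$. Then:
\begin{enumerate}[label=(\alph*)]
\item $p_z(F_\omega)=F(\omega,z)$ for almost every $(\omega,z)$;
\item for every $z$, the map $\omega\mapsto p_z(F_\omega)$ is measurable and
$$p_z\Big(\int_\Omega F_\omega\,d\omega\Big)\leq\int_\Omega p_z(F_\omega)\,d\omega.$$
\end{enumerate}
\end{lem}

\begin{proof}
Well-order $\Sigma$ as $(A_\alpha)$. Let $\Sigma_\alpha$ be generated by the $A_\beta$ with $\beta<\alpha$, and let $E_\alpha$ be the corresponding conditional expectation. By the monotone class theorem, the classes $E_\alpha F_\omega$ have representatives forming a bounded measurable function on $\Omega\times(Z,\Sigma_\alpha)$, and $E_\alpha$ commutes with integration over $\Omega$. We define functionals $p_z^\alpha$ on $L^\infty(\Sigma_\alpha)$ that extend each other and satisfy the lemma for $\Sigma_\alpha$. For $\alpha=0$ there are only constants.

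For $A\in\Sigma$, let $R_Af=E_\alpha(f\one_A)/E_\alpha(\one_A)$ where the denominator is positive, and $R_Af=E_\alpha f$ elsewhere. This is a positive projection onto $L^\infty(\Sigma_\alpha)$. Put $p_z^{\alpha+1}(f)=p_z^\alpha(R_Af)$, where $A$ is whichever of $A_\alpha$ and $Z\setminus A_\alpha$ contains $z$. If $f$ is $\Sigma_{\alpha+1}$-measurable, then $R_Af=f$ almost everywhere on $A$; thus~(a) is inherited. So is~(b), because $R_A$ commutes with integration over $\Omega$.

If $\alpha$ is the limit of an increasing sequence $\alpha_n$, put $p_z^\alpha(f)=\limsup_np_z^{\alpha_n}(E_{\alpha_n}f)$. Then~(a) follows from the martingale theorem and~(b) from Fatou's lemma. If $\alpha$ has uncountable cofinality, every $f$ and every $F$ already occurs at an earlier stage, and we take the common extension.
\end{proof}

Up to a null set, $X$ is the disjoint union of a locally countable family of compact sets $X_i$ of positive measure~\cite[IV\S5]{Bou}. For $z\in X_i$, define $p_z$ on $L^\infty(X)$ by restricting to $X_i$ and applying the lemma. For the remaining $z$, let $p_z=\esssup$. Now put
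$$q_x(f)=\inf\big\{c\in\RR:p_{sx}(sf)\leq c\text{ for almost every }s\in G\big\}.$$
Each $q_x$ is sublinear and bounded above by $\esssup$, and $q_{gx}(gf)=q_x(f)$.

On the $\sigma$-compact set $GX_i$, we can represent $f$ by the upper limit of a bounded sequence of continuous functions. Then $(s,z)\mapsto f(s\inv z)$ is measurable for the product $\sigma$-algebra of $G\times X_i$, since continuous functions are so by the Stone--Weierstrass theorem. Give $G$ a probability measure equivalent to Haar measure. By~(a), $p_z(sf)=f(s\inv z)$ for almost every $(s,z)\in G\times X$. Substituting $z=sx$ and applying Fubini's theorem, we find that $q_x(f)=f(x)$ for almost every $x$. The same holds for $-f$. Therefore \emph{any} family of linear forms $\lambda_x\leq q_x$ is a linear lifting.

Since $q$ is equivariant, it suffices to find for each $x$ a linear form below $q_x$ that is fixed by $H=G_x$. For $\psi\in\sP(H)$ and $s\in G$, property~(b) gives
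$$p_{sx}(sf_\psi)\leq\int_Hp_{sx}(sh\inv f)\psi(h)\,dh=\int_Hp_{sh\inv x}(sh\inv f)\psi(h)\,dh.$$
By~(F) for the right translation action of $H$ on $G$, the last integral is at most $q_x(f)$ for almost every $s$. Thus $q_x(f_\psi)\leq q_x(f)$.

The Hahn--Banach theorem provides a linear form $m\leq q_x$. As $H$ is amenable, there is a net $\psi_j\in\sP(H)$ with $\|h\psi_j-\psi_j\|\to0$ for all $h\in H$. Any weak-* cluster point of the forms $f\mapsto m(f_{\psi_j})$ is $H$-invariant and lies below $q_x$, as required.

\subsection{The counter-example}
Let $Y=\{0,1\}^\NN$ with the coin-tossing measure. Let $Z$ be the compact group $(\ZZ/2\ZZ)^\NN$ and $D$ the countable dense subgroup generated by the basis elements $e_n$. Give $Z$ a probability measure that is carried by $D$ and charges every point of $D$. The product measure on the Cantor set $X=Y\times Z$ has full support. A set is null exactly when its intersection with $Y\times D$ has null projection to $Y$.

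Let $G$ be the discrete abelian group of all continuous maps $g\colon Y\to Z$ with values in $D$. It acts on $X$ by $g(y,z)=(y,z+g(y))$, and this action preserves null sets. For $y\in Y$, define $g_y$ by $g_y(y)=0$ and by $g_y(y')=e_n$ if $n$ is the first coordinate at which $y'$ differs from $y$. Since $e_n\to0$, we have $g_y\in G$.

The set $A=Y\times\{0\}$ has positive measure. The element $g_y$ fixes $x=(y,0)$, and $A\cap g_yA=\{x\}$ is null. An equivariant linear lifting would therefore satisfy
$$2\lambda_x(\one_A)=\lambda_x(\one_A+\one_{g_yA})\leq1$$
at every $x\in A$. But $\lambda_x(\one_A)=1$ for almost every $x\in A$, a contradiction.\qed

\section{Proof of Theorem~\ref{thm:smooth}}
The implication \ref{pt:lift}$\Rightarrow$\ref{pt:loc} has been noted already. Given $x\in X$, we work in a chart centred at $x$. We denote by $\Lambda<\GL_d(\RR)$ the linear isotropy group and by $L$ its closure.

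\subsection{Construction of the lifting}\label{sec:blowup}
Assume~\ref{pt:lin}. Call a mean $m$ \textbf{fine at $x$} if $m(f)=c$ whenever the averages of $|f-c|$ over the balls around $x$ tend to zero with the radius. A $C^1$-diffeomorphism $g$ sends means that are fine at $x$ to means that are fine at $gx$. By Lebesgue's differentiation theorem, any family $(\lambda_x)$ with $\lambda_x$ fine at $x$ is a strong linear lifting. It thus suffices to find a $G_x$-invariant fine mean at one point $x$ of each orbit.

Convolving a continuous compactly supported density on $\RR^d$ with a Reiter sequence in $\sP(L)$, we obtain densities $\phi_i\in C_c(\RR^d)$ such that $\|a\phi_i-\phi_i\|\to0$ for all $a\in L$. Let $\xi_{i,n}$ be the image of $\phi_i$ under $v\mapsto v/n$. For large $n$ this is a density on $X$, and we set
$$m(f)=\Lim_i\Lim_n\,\langle\xi_{i,n},f\rangle.$$
For fixed $i$, the density $\xi_{i,n}$ is $O(n^d)$ and is supported in a ball of radius $O(1/n)$. Hence $m$ is fine at $x$. For $g\in G_x$, the maps $v\mapsto ng(v/n)$ converge to $a=D_xg$ in the $C^1$-topology on compact sets, and likewise for their inverses. A change of variables gives
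$$\lim_{n\to\infty}\|g\xi_{i,n}-\xi_{i,n}\|=\|a\phi_i-\phi_i\|.$$
Thus $m$ is $G_x$-invariant, which proves~\ref{pt:lift}.

\subsection{Expanded cones}
The implication \ref{pt:loc}$\Rightarrow$\ref{pt:lin} does not follow by reversing this blow-up. Almost invariant densities could be carried by sets so thin that the non-linear terms of the action matter. We need a consequence of non-amenability that is stable under perturbation.

\begin{lem}\label{lem:cones}
Suppose that $L$ is not amenable. Then there are $a_1,a_2,a_3\in\Lambda$, a number $\epsilon>0$ and, for each of the six letters $s=a_i^{\pm1}$, a cone $C_s\se\RR^d$ containing a line, with the following property. If $s,t$ are letters with distinct indices and $\tilde s$ is a matrix with $\|\tilde s-s\|\leq\epsilon$, then
$$\tilde su\in C_t\quad\text{and}\quad|\tilde su|\geq2|u|\qquad\text{for all }u\in C_s.$$
\end{lem}

The first half of the proof is Guivarc'h's argument for the positivity of the top Lyapunov exponent~\cite{Gui}. The second half is in the spirit of the avalanche principle of Goldstein and Schlag~\cite{GS}.

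\begin{proof}
The abstract group $\Lambda$ has no almost invariant vectors in $L^2(\GL_d(\RR))$. Indeed, this representation of $L$ is a multiple of $L^2(L)$, so such vectors would give a $\Lambda$-invariant mean on $L^\infty(L)$. On uniformly continuous functions that mean would be $L$-invariant, contrary to our assumption. Hence some finitely supported symmetric probability measure $\tau$ on $\Lambda$ acts on $L^2(\GL_d(\RR))$ with norm $r<1$.

The Haar volume of $B_R=\{a:\|a\|,\|a\inv\|\leq R\}$ is bounded by a polynomial in $R$, and
$$\tau^{*n}(B_R)\,|B_2|\leq\langle\tau^{*n}*\one_{B_2},\one_{B_{2R}}\rangle\leq r^n|B_2|^{1/2}|B_{2R}|^{1/2}.$$
Thus $\tau^{*n}(B_{e^{cn}})\to0$ for some $c>0$. Let $\sigma_1\geq\cdots\geq\sigma_d$ denote singular values. By the Furstenberg--Kesten theorem~\cite{FK} for the exterior powers, $\frac1n\log\sigma_j$ converges in $\tau^{*n}$-probability to a constant $\chi_j$. Symmetry gives $\chi_d=-\chi_1$, and so $\chi_1\geq c$. Let $k<d$ be the multiplicity of $\chi=\chi_1$, put $\chi'=\chi_{k+1}$ and fix $0<\eta<\min(\chi,\chi-\chi')$.

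If $a_1,a_2,a_3$ are independent with law $\tau^{*n}$, then the product of two letters with distinct indices has law $\tau^{*2n}$. We can therefore choose a triple for each $n$ so that, for all such letters $s,t$,
$$\sigma_j(s)=e^{n\chi_j+o(n)}\quad(1\leq j\leq d),\qquad\sigma_k(ts)=e^{2n\chi+o(n)}.$$
Let $P_s$ be the orthogonal projection onto the span of the first $k$ right singular vectors of $s$. Then $\|ts-tP_tsP_s\|\leq e^{n(\chi+\chi')+o(n)}$, whence $\sigma_k(tP_tsP_s)=e^{2n\chi+o(n)}$. This singular value is the least expansion of $tP_ts$ on the range of $P_s$. Dividing by $\|t\|$ gives
\begin{equation}\label{eq:transverse}
|P_tsP_su|\geq e^{n\chi+o(n)}|P_su|\qquad(u\in\RR^d).
\end{equation}

Define $C_s=\{u:|P_su|\geq e^{-\eta n}|u|\}$. For $u\in C_s$ we have $|s(1-P_s)u|\leq e^{n(\chi'+\eta)+o(n)}|P_su|$, which is negligible compared with~\eqref{eq:transverse}. Thus both $|su|$ and $|P_tsu|$ equal $e^{n\chi+o(n)}|P_su|$, uniformly in $u\in C_s$. For large $n$ it follows that
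$$|su|\geq3|u|\quad\text{and}\quad|P_tsu|\geq2e^{-\eta n}|su|\qquad(u\in C_s).$$
Fix such an $n$. Then any sufficiently small $\epsilon$ will do.
\end{proof}

\subsection{A spectral gap near the fixed point}
Suppose that $L$ is not amenable, and choose $g_1,g_2,g_3\in G_x$ whose derivatives are the $a_i$ of Lemma~\ref{lem:cones}. Let $B$ be a Euclidean ball around $x$ so small that each $g_i^{\pm1}$ maps $B$ into the chart, with derivative $\epsilon$-close to $a_i^{\pm1}$ throughout $B$. We may assume that $\mu$ is the Euclidean measure on $B$. Let $\pi$ be the unitary Koopman representation on $L^2(X)$, let $M$ be multiplication by $\one_B$, and put
$$T=\frac13\sum_{i=1}^3M\pi(g_i)M.$$
If the action were locally amenable at $x$, Lemma~\ref{lem:reiter} for the discrete group $G_x$ would give almost invariant densities carried by $B$. Their square roots would show that $\|T\|=1$. The next proposition therefore completes the proof of Theorem~\ref{thm:smooth}.

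\begin{prop}
We have $\|T\|\leq2\sqrt2/3$.
\end{prop}

\begin{proof}
Consider formal words $w=s_\ell\cdots s_1$ in the letters $g_i^{\pm1}$ whose exponents alternate. Let $\Omega_w$ be the set of $y\in B$ such that $s_j\cdots s_1y\in B$ for all $j\leq\ell$.

Suppose first that $w$ is reduced and non-empty. Then consecutive letters have distinct indices. For $y,z\in B$ and a letter $s$, we have $sy-sz=\tilde s(y-z)$, where $\tilde s$ is the average of the derivative of $s$ over the segment $[z,y]$. Lemma~\ref{lem:cones} applies to $\tilde s$. If $y,z\in\Omega_w$ and $y-z$ lies in the cone of $s_1$, induction therefore gives $|wy-wz|\geq2^\ell|y-z|$. Hence every line parallel to a fixed direction of that cone meets $\Omega_w$ in a set of diameter at most $2^{-\ell}\operatorname{diam}B$. By Fubini's theorem,
\begin{equation}\label{eq:escape}
\mu(\Omega_w)\leq b\,2^{-\ell},
\end{equation}
where $b\geq\mu(B)$ depends only on $B$.

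In general, the reduced form $w'$ of $w$ is again alternating. Moreover $\Omega_w\se\Omega_{w'}$, because a path in a tree visits every vertex of the geodesic between its ends. Thus~\eqref{eq:escape} holds for every alternating word, with $\ell=\ell(w)$ its reduced length.

Now $(T^*T)^m\one_B$ is the expectation of $\pi(w)\one_{\Omega_w}$, where $w$ is an alternating word of length $2m$ with independent uniform indices. When a letter is added, a non-zero reduced length goes up with probability $2/3$ and down with probability $1/3$; a zero length always goes up. So each step multiplies the expectation of $2^{-\ell(w)/2}$ by at most
$$\tfrac23\,2^{-1/2}+\tfrac13\,2^{1/2}=2\sqrt2/3.$$
It follows that $\|(T^*T)^m\one_B\|_2\leq\sqrt b\,(8/9)^m$. Since $T$ preserves positivity, $\|(T^*T)^mf\|_2=O((8/9)^m)$ for all bounded $f$ on $B$. These functions are dense in $L^2(B)$, so the spectral theorem gives $\|T^*T\|\leq8/9$.
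\end{proof}

\section{Proof of the remarks}\label{sec:rems}
We begin with Remark~\ref{rem:weak}. If $\lambda$ is an equivariant linear lifting, then $G_x$ fixes $\lambda_x$ for every $x$. Testing $\lambda$ on a countable base of $X$ shows that $\lambda_x$ is concentrated at $x$ for almost every $x$. Conversely, under the stated conditions, apply Proposition~\ref{prop:sc} to any linear lifting $\rho$. On each orbit outside $X''$, use the translates of any mean fixed by a stabiliser.

\medskip
For Remark~\ref{rem:cocycles}, recall that Section~\ref{sec:blowup} attaches densities $\xi_{i,n}$ to one point of each orbit. Move them to every other point $x$ of the orbit by some element of $G$, and call the result $\xi^x_{i,n}$. Then $\Lim_i\Lim_n\|g\xi_{i,n}^x-\xi_{i,n}^{gx}\|=0$ for all $g$ and $x$. Hence the means
$$\lambda_{(x_1,\ldots,x_p)}(f)=\Lim_i\Lim_n\,\big\langle\xi_{i,n}^{x_1}\otimes\cdots\otimes\xi_{i,n}^{x_p},f\big\rangle$$
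form a $G^p$-equivariant family on $X^p$. They are fine, by the same bounds on size and support as before, and so they define a strong linear lifting. The formula commutes with permuting the variables and with adding a variable on which $f$ does not depend. It therefore commutes with coboundaries.

\section{Remarks on the proofs}
\noindent
(a)~All three constructions make an arbitrary choice on each orbit. This is possible because the exceptional null set of a function is determined before these choices are made. We never integrate a given lifting over the group, which could fail for lack of measurability~\cite{Tal}. We only take its limit along ultrafilters containing the co-null sets.

\medskip\noindent
(b)~For liftings that are not required to be strong, our criterion (Remark~\ref{rem:weak}) assumes second countability. On an arbitrary locally compact space, local amenability is sufficient when $G$ is second countable, by Proposition~\ref{prop:sc}. Amenability of the stabilisers is sufficient when $G$ is $\sigma$-compact, by Theorem~\ref{thm:amen}. The successor step in the proof of Theorem~\ref{thm:main} does use strong liftings, and we leave the following case open.

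\begin{question}
Let a non-metrisable $\sigma$-compact locally compact group act continuously and locally amenably on a locally compact space without strong linear liftings. Must there be an equivariant linear lifting?
\end{question}

\begin{thebibliography}{MMS99}
\bibitem[AR00]{ADR} C.~Anantharaman-Delaroche and J.~Renault, \emph{Amenable groupoids}, Monogr. Enseign. Math. 36, Geneva, 2000.

\bibitem[Bou04]{Bou} N.~Bourbaki, \emph{Integration I, Chapters 1--6}, Springer, 2004.

\bibitem[FK60]{FK} H.~Furstenberg and H.~Kesten, \emph{Products of random matrices}, Ann. Math. Statist. \textbf{31} (1960), 457--469.

\bibitem[GS01]{GS} M.~Goldstein and W.~Schlag, \emph{H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions}, Ann. of Math. \textbf{154} (2001), 155--203.

\bibitem[Gre69]{Gre} F.~P.~Greenleaf, \emph{Amenable actions of locally compact groups}, J. Funct. Anal. \textbf{4} (1969), 295--315.

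\bibitem[Gui80]{Gui} Y.~Guivarc'h, \emph{Sur la loi des grands nombres et le rayon spectral d'une marche al\'eatoire}, Ast\'erisque \textbf{74} (1980), 47--98.

\bibitem[IT65]{IT65} A.~Ionescu Tulcea, \emph{On the lifting property (V)}, Ann. Math. Statist. \textbf{36} (1965), 819--828.

\bibitem[IT67]{IT67} A.~Ionescu Tulcea and C.~Ionescu Tulcea, \emph{On the existence of a lifting commuting with the left translations of an arbitrary locally compact group}, Proc. Fifth Berkeley Sympos. Math. Statist. Probab., Vol.~II, Part~1, 1967, 63--97.

\bibitem[IT69]{IT69} A.~Ionescu Tulcea and C.~Ionescu Tulcea, \emph{Topics in the theory of lifting}, Springer, 1969.

\bibitem[Joh79]{Joh79} R.~A.~Johnson, \emph{Existence of a strong lifting commuting with a compact group of transformations. II}, Pacific J. Math. \textbf{82} (1979), 457--461.

\bibitem[Joh80]{Joh80} R.~A.~Johnson, \emph{Strong liftings commuting with minimal distal flows}, Pacific J. Math. \textbf{90} (1980), 77--85.

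\bibitem[KK44]{KK} S.~Kakutani and K.~Kodaira, \emph{\"Uber das Haarsche Mass in der lokal bikompakten Gruppe}, Proc. Imp. Acad. Tokyo \textbf{20} (1944), 444--450.

\bibitem[KO05]{KO} S.~Kostyukovsky and A.~Olevskii, \emph{Compactness of families of convolution operators with respect to convergence almost everywhere}, Real Anal. Exchange \textbf{30} (2004/05), 755--766.

\bibitem[Los79]{Los} V.~Losert, \emph{A measure space without the strong lifting property}, Math. Ann. \textbf{239} (1979), 119--128.

\bibitem[MMS99]{MMS} N.~D.~Macheras, K.~Musia\l\ and W.~Strauss, \emph{On products of admissible liftings and densities}, Z. Anal. Anwendungen \textbf{18} (1999), 651--667.

\bibitem[Mah58]{Mah} D.~Maharam, \emph{On a theorem of von Neumann}, Proc. Amer. Math. Soc. \textbf{9} (1958), 987--994.

\bibitem[Mon15]{Mon} N.~Monod, \emph{Equivariant measurable liftings}, Fund. Math. \textbf{230} (2015), 149--165; arXiv:1312.1495.

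\bibitem[vN31]{vN} J.~von Neumann, \emph{Algebraische Repr\"asentanten der Funktionen ``bis auf eine Menge vom Ma\ss e Null''}, J. Reine Angew. Math. \textbf{165} (1931), 109--115.

\bibitem[Tal82]{Tal} M.~Talagrand, \emph{La pathologie des rel\`evements invariants}, Proc. Amer. Math. Soc. \textbf{84} (1982), 379--382.

\bibitem[vW77]{vW} H.~von Weizs\"acker, \emph{Eine notwendige Bedingung f\"ur die Existenz invarianter ma\ss theoretischer Liftings}, Arch. Math. \textbf{28} (1977), 91--97.
\end{thebibliography}
\end{document}
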